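# Nonlinear Langevin functionals to all orders: convergence, and breakdown under steady driving in a hard-core fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cumulants of the force on a probe moved through a Brownian bath can be expanded in Volterra series in the probe velocity. Caspers and Krüger wrote the lowest kernels as connected equilibrium correlation functions. We extend this representation to all orders and study its validity in a macroscopic bath. For a bounded analytic coupling, we prove convergence with error bounds that do not depend on the particle number or on the interactions within the bath. Every kernel is bounded uniformly in time, however slowly the bath relaxes. The kernels need not be integrable, which is what steady driving requires. Consider a $d$-dimensional hard-core fluid at any activity. For most weak but fixed couplings, we prove that the $n$th-order term of the drag, with $n>d+1$ odd, grows at least as $t^{(n-1-d)/2-\varepsilon}$ along a sequence of times. The same holds for the time-integrated force covariance at order $n-1$. In three dimensions, the steady-state expansions thus fail no later than at fifth and fourth order, respectively. No expansion in density and no closure approximation is used.

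## I. Introduction

A probe pulled through a complex fluid drives its surroundings out of equilibrium. The force on it then depends nonlinearly on the history of its motion, and its fluctuations are not Gaussian. Building on path-integral response theory [2–4], Caspers and Krüger [1] organized the force cumulants into Volterra series, called nonlinear Langevin functionals. They expressed the kernels through connected equilibrium correlation functions, up to third order for the mean force and second order for the covariance. In a two-particle model, the connected form removed long-time divergences, and the time integrals of the kernels gave the steady flow curve. Whether this form persists at higher orders was left open. Later work has derived identities between such kernels [5], applied the formalism to experiments [6], and constructed Volterra series for mean fields [7].

Less is known about the validity of these series in a large bath. For a finite system with a spectral gap, steady response series have a positive radius of convergence [8], but the estimate deteriorates with system size. Conservation laws, moreover, are expected to make higher transport coefficients diverge [9]. For driven probes, nonanalytic response has been found at first order in the density of bath particles or obstacles [10–12]. The drag has also been computed for linearized fields [13,14], and single-file systems have been solved at the hydrodynamic level [15]. We are not aware of a proof of such a divergence for a microscopic interacting fluid at finite density and finite probe coupling.

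Here we obtain three results. First, the connected form holds at every order (Proposition 1). This step is elementary. Second, the series converge with bounds independent of the particle number, and all kernels are bounded uniformly in time (Theorem 1). Third, in a hard-core fluid, the time integrals of the kernels diverge beyond an order set by the dimension (Theorem 2). The last result rests on the second. Theorem 1 also holds for complex coupling constants, and this lets us carry a divergence from the leading order in the coupling to the full interacting problem.

Section II fixes the notation. The all-order series and its bounds are given in Sec. III and interpreted in Sec. IV. Section V treats steady driving in a fluid. The longer proofs are in the appendices.

## II. Setup

We consider overdamped coordinates $\mathbf y=(y^{(i)})$ and a prescribed control parameter $x_t$,

$$
\gamma_i\dot y^{(i)}_t=-\partial_iU(x_t,\mathbf y_t)+\xi^{(i)}_t,\qquad
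\langle\xi^{(i)}_t\xi^{(j)}_{t'}\rangle=2k_BT\gamma_i\delta_{ij}\delta(t-t').
\tag{1}
$$

We write $\beta=1/k_BT$ and $D_i=k_BT/\gamma_i$. At time zero the system is in equilibrium with $x_0=0$. The observable is $F_t=\partial_xU(x_t,\mathbf y_t)$, and semicolons denote joint cumulants. For $0\le t_j\le t$, the kernels of Ref. [1] are defined by

$$
\beta^{m+1}\langle F_t;F_{t_1};\dots;F_{t_m}\rangle
=\sum_{n\ge0}\int_{[0,t]^n}\!d^ns\;\dot x_{s_1}\cdots\dot x_{s_n}\,
\Gamma^{(m,n)}_{t-s_1,\dots,t-s_n;\,t-t_1,\dots,t-t_m}.
\tag{2}
$$

They are symmetric in the $s_j$.

For the estimates we split $U(x,\mathbf y)=U_0(\mathbf y)+H(x,\mathbf y)$. The reference potential $U_0$ is real and smooth on an open set of allowed configurations. Its Boltzmann distribution is $\mu$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. The self-adjoint reference generator $\mathcal L\le0$ is defined by the form

$$
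\mathcal E(u,\chi)=\sum_iD_i\int\partial_iu\,\partial_i\bar\chi\,d\mu
\tag{3}
$$

on the Sobolev space $H^1(\mu)$. This includes hard cores with reflecting boundaries. It also includes grand-canonical ensembles, in which $\mathcal L$ acts separately at each particle number $N$. The full generator is

$$
\mathcal L_x=\mathcal L+K_x,\qquad K_x=-\beta\sum_iD_i(\partial_iH)\,\partial_i .
\tag{4}
$$

We call the coupling *bounded and analytic* if $H$ is bounded and holomorphic in a complex disc $|x|<a$, and

$$
f=\sup\beta|\partial_xH|<\infty,\qquad G=\sup\beta^2\sum_iD_i|\partial_iH|^2<\infty .
\tag{5}
$$

The suprema run over this disc and all allowed $\mathbf y$.

## III. Volterra series

### A. Connected correlation functions

In this subsection we take the setting of Ref. [1]: $N$ is fixed and $U$ is a smooth function of $q^{(i)}=y^{(i)}-x$. Relative to equilibrium, a path in the comoving frame has weight $e^{-\mathcal A}$, where $\mathcal A=D'+D''/2-S'/2$ and [1]

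$$
S'=\beta\int_0^t\!ds\,\dot x_sF_s,\qquad
D'=\frac\beta2\sum_i\gamma_i\int_0^t\!ds\,\dot x_s\dot q^{(i)}_s,\qquad
D''=\frac\beta2\sum_i\gamma_i\int_0^t\!ds\,\dot x_s^2 .
\tag{6}
$$

Let $B^{;n}$ stand for $n$ entries $B$ in a cumulant.

**Proposition 1.** *Let $F$ and the path observables $O_0,\dots,O_m$ have equilibrium moments of all orders. The term of order $n$ in $\dot x$ of $\langle O_0;\dots;O_m\rangle$ is*

$$
\frac1{n!}\big\langle(S'/2-D')^{;n};O_0;\dots;O_m\big\rangle_{\rm eq}.
\tag{7}
$$

*If all $O_j$ depend only on $\mathbf q_t$ and $n\ge1$, this equals*

$$
\sum_{j\ {\rm odd},\ j\le n}\frac{(-1)^{n-j}\,2^{1-j}}{j!\,(n-j)!}
\big\langle D'^{\,;n-j};S'^{\,;j};O_0;\dots;O_m\big\rangle_{\rm eq}.
\tag{8}
$$

The proof in Appendix A is the usual expansion of a tilted generating function. Choosing forces for the $O_j$ and removing the velocities gives every $\Gamma^{(m,n)}$. For $n=3$, Eq. (8) reproduces the coefficients $1/2$ and $1/24$ of Ref. [1]. The term with $D''$ listed there vanishes, because $D''$ is deterministic.

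### B. Convergence

Let $c_m=\sum_\pi(|\pi|-1)!$, summed over the partitions of $m+1$ objects. Thus $c_0=1$ and $c_1=2$.

**Theorem 1.** *Let the coupling be bounded and analytic.*

*(a) Choose $U_0$ so that $H(0,\cdot)=0$. If $X=\sup_{s\le t}|x_s|<a$, the series (2) converges to the exact cumulant. Its $n$th term has modulus at most*

$$
c_m\,(2fe^{Gt})^{m+1}(X/a)^n .
\tag{9}
$$

*(b) Suppose that $\beta|H|\le1/5$ for $|x|<a$. Here $H$ may be complex, and $H(0,\cdot)$ need not vanish. Then, for all time arguments,*

$$
\big|\Gamma^{(m,n)}\big|\le c_m\,(8f)^{m+1}\binom{m+n}{m}\Big(\frac{8e}{a}\Big)^n .
\tag{10}
$$

*In particular, Eq. (2) converges uniformly in all times whenever $\int_0^\infty|\dot x_s|\,ds<a/(8e)$.*

The proof is in Appendix B. Part (b) does not require a weak probe. With $U_0=U(0,\cdot)$ we have $\beta|H|\le f|x|$, so its hypothesis holds once $a$ is reduced to at most $1/(5f)$.

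## IV. Interpretation of the bounds

The entries of Eq. (7) are extensive: $S'/2-D'$ is an integral of the total noise $\sum_i\xi^{(i)}$, whose variance is proportional to $N$. Nevertheless, the bounds (9) and (10) contain only properties of the coupling. Equation (10) involves no time scale at all, so it applies equally to a glassy bath.

If Eq. (5) holds for every $a$, the series converges for every protocol of finite duration, at any amplitude. Examples are direct driving in the Prandtl–Tomlinson model of Ref. [1], a particle in a Gaussian trap of finite depth in any bath, and a Gaussian probe in a hard-core fluid. A harmonic trap is unbounded and is not covered by Theorem 1.

Steady driving asks for more, since its coefficients are integrals of the kernels over all times. There is a simple reason to expect trouble in a fluid. A density wave with wave number $k$ lives for a time of order $1/(Dk^2)$. During that time, a probe with velocity $v$ shifts its phase by $v/(Dk)$. Each order in $v$ should therefore cost a factor $1/k$. We now prove that this mechanism operates in an interacting fluid.

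## V. Driving in a hard-core fluid

### A. Model and protocol

Identical particles with diffusion coefficient $D_0$ move in a periodic cube of side $L$ in $d$ dimensions. Their pair potential $\phi$ has a hard core of diameter $\sigma$. Outside the core it is bounded, smooth and of finite range. Pure hard spheres are included. The probe contributes

$$
H(x,\mathbf y)=g\sum_{i=1}^NV_L(\mathbf y_i-x\mathbf e_1),
\tag{11}
$$

where $V_L$ is the periodization of a real potential $V$. We assume that its Fourier transform satisfies $\hat V(0)\neq0$. We also assume that $V(\mathbf r-x\mathbf e_1)$ is holomorphic for $|x|<a$, and that it and its gradient are bounded there by $C(1+|\mathbf r|)^{-d-1}$. A Gaussian satisfies these conditions for every $a$.

Since the cores cannot overlap, sums of these bounds over the particles are bounded independently of $N$ and $L$. Theorem 1 therefore applies uniformly in the system size. In particular,

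$$
w=\sup_{L,\ \mathbf y,\ |x|<a}\ \beta\sum_i|V_L(\mathbf y_i-x\mathbf e_1)|<\infty .
$$

We set $g_0=1/(5w)$.

Let $\langle\cdot\rangle_0$, $\mu$ and $\mathcal L$ refer to the fluid without the probe. Define

$$
\rho=\frac{\langle N\rangle_0}{L^d},\qquad
\rho_{\mathbf k}=\sum_ie^{i\mathbf k\cdot\mathbf y_i},\qquad
S(\mathbf k,u)=\frac{\langle\bar\rho_{\mathbf k}\,e^{u\mathcal L}\rho_{\mathbf k}\rangle_0}{\rho L^d},
$$

and $S(\mathbf k)=S(\mathbf k,0)$. We need only one static property of the fluid: there are positive constants, independent of $L$, such that

$$
\rho\ge\rho_0,\qquad S(\mathbf k)\ge S_0\quad\text{for }0<|\mathbf k|\le k_0 .
\tag{12}
$$

Appendix D proves Eq. (12) in the grand-canonical ensemble at every activity. At fixed $N$ it is an assumption.

The protocol is $x_s=vs$ for $s\ge0$. For $m\in\{0,1\}$ and $p=m+n$, consider the running integral over all $p$ time arguments,

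$$
I_t(g)=\int_{[0,t]^p}\Gamma^{(m,n)} .
\tag{13}
$$

For $m=0$, this is the coefficient of $v^n$ in $\beta\langle F_t\rangle$. For $m=1$, it is the coefficient of $v^n$ in $\beta^2\int_0^tdt'\,\langle F_t;F_{t'}\rangle$. In Ref. [1], steady-state coefficients are read off from the plateaus of such integrals.

### B. Flow curve and force fluctuations

Let $\tau=D_0t/\sigma^2$ and $\alpha=(p-1-d)/2$.

**Theorem 2.** *Assume Eq. (12), and let $p>d+1$ be odd. There are constants $c,\tau_1,\Lambda>0$, depending only on $p$ and the model, with the following property. Let $\tau\ge\tau_1$, $L\ge\Lambda\sqrt{D_0t}$, $0<\varepsilon<\alpha$ and $0<\delta<1$. Then*

$$
|I_t(g)|\ge c\,g^2\,\tau^{\alpha-\varepsilon}
\tag{14}
$$

*for all $g\in[-\delta g_0,\delta g_0]$ outside a subset of relative measure at most $60\,\delta^{\varepsilon/(2p)}$.*

*Consequently, given any such sequence $(t_j,L_j)$ with $t_j\to\infty$, Eq. (14) holds for infinitely many $j$ at each fixed $g$ outside a subset obeying the same measure bound. Both statements also hold for every subsequential limit $L\to\infty$ of $I_t(g)$.*

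Here $I_t(g)$ is exact to all orders in $g$ and in the density. In the thermodynamic limit, the couplings for which it is unbounded thus form a set of Lebesgue density one at $g=0$. The lowest orders covered are:

| Dimension | Mean force | Integrated covariance | Exponent $\alpha$ |
|---|---|---|---|
| 1 | $\Gamma^{(0,3)}$ | $\Gamma^{(1,2)}$ | $1/2$ |
| 2 | $\Gamma^{(0,5)}$ | $\Gamma^{(1,4)}$ | $1$ |
| 3 | $\Gamma^{(0,5)}$ | $\Gamma^{(1,4)}$ | $1/2$ |

In one dimension, the divergence already affects the kernel that describes the onset of shear-thinning in Ref. [1]. The next two subsections prove the theorem.

### C. Second order in the coupling

Take any odd $p$. For a bounded observable $O$, set $O_s=e^{(t-s)\mathcal L}O$ and $H_s=H(x_s,\cdot)$. By Eqs. (3) and (4),

$$
\langle K_{x_s}O_s\rangle_0=\beta\langle H_s;\mathcal LO_s\rangle_0=-\beta\langle H_s;\partial_sO_s\rangle_0 .
$$

The change in the mean of $O$ at time $t$, to first order in $H$, is therefore

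$$
-\beta\langle H_0;O_0\rangle_0-\beta\int_0^t\!ds\,\langle H_s;\partial_sO_s\rangle_0
=-\beta\langle H_t;O\rangle_0+\beta\int_0^t\!ds\,\dot x_s\langle\partial_xH_s;O_s\rangle_0 .
\tag{15}
$$

Choose $O=\partial_xH_t$. Translation invariance makes the mean and variance of $H$ independent of $x$, so that $\langle O\rangle_0=\langle H_t;O\rangle_0=0$. Expanding Eq. (11) in Fourier modes gives

$$
\langle F_t\rangle=\beta v\int_0^t\!du\,C_v(u)+O(g^3),\qquad
\langle F_t;F_{t-u}\rangle=C_v(u)+O(g^3),
$$

$$
C_v(u)=\frac{g^2\rho}{L^d}\sum_{\mathbf k}k_1^2\,|\hat V(\mathbf k)|^2\cos(k_1vu)\,S(\mathbf k,u).
\tag{16}
$$

This is the familiar weak-coupling form of the drag [13,14], with the exact $S(\mathbf k,u)$ of the fluid. The cumulants are jointly holomorphic in $g$ and $v$ near zero (Appendix B), so we may extract the coefficient of $v^n$. For both values of $m$,

$$
I_t(g)=(-1)^{(p-1)/2}\,b_t\,g^2+O(g^3),
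$$

$$
b_t=\frac{\beta^2\rho}{(p-1)!\,L^d}\sum_{\mathbf k}k_1^{p+1}|\hat V(\mathbf k)|^2\int_0^t\!du\,u^{p-1}S(\mathbf k,u).
\tag{17}
$$

Since $\mathcal L$ is self-adjoint, $S(\mathbf k,u)/S(\mathbf k)$ is the Laplace transform of a probability distribution of relaxation rates. Hence every term of $b_t$ is nonnegative. The mean rate is $D_0k^2/S(\mathbf k)$, because $\mathcal E(\rho_{\mathbf k},\rho_{\mathbf k})=D_0k^2\rho L^d$. Jensen's inequality yields

$$
S(\mathbf k,u)\ge S(\mathbf k)\,e^{-D_0k^2u/S(\mathbf k)} .
\tag{18}
$$

Let $k_t=(S_0/D_0t)^{1/2}$. For large $\tau$ we have $k_t\le k_0$, and $|\hat V(\mathbf k)|\ge|\hat V(0)|/2$ for $|\mathbf k|\le k_t$. For these nonzero modes and $u\le t$, Eq. (18) gives $S(\mathbf k,u)\ge S_0/e$. If $\Lambda$ is large, so is $k_tL$, and then

$$
L^{-d}\sum_{|\mathbf k|\le k_t}k_1^{p+1}\ge{\rm const}\cdot k_t^{\,p+1+d}.
$$

Keeping only these modes and the times $t/2\le u\le t$, we find

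$$
b_t\ge b_t-b_{t/2}\ge c\,\tau^{p-(p+1+d)/2}=c\,\tau^\alpha .
\tag{19}
$$

For comparison, an ideal gas has $S(\mathbf k,u)=e^{-D_0k^2u}$. In infinite volume, its $b_\infty$ is finite exactly when $p<d+1$.

### D. Finite coupling

Equation (19) alone says nothing about a fixed $g\ne0$, since higher orders in $g$ could cancel the growth. They are controlled by Theorem 1(b). It applies to all complex $|g|<g_0$, with $U_0$ the energy of the fluid, and gives

$$
|I_t(g)|\le C\tau^p
\tag{20}
$$

with $C$ independent of $g$, $t$ and $L$. We combine this with a minimum-modulus estimate of classical type [16], proved in Appendix C.

**Lemma 1.** *Let $\Phi$ be holomorphic in the unit disc, with $|\Phi|\le1$ and $|\Phi(0)|\ge e^{-Q}$. Let $0<\delta,\eta<1$. Outside a subset of $[-\delta,\delta]$ of relative measure at most $\eta$,*

$$
\ln\frac{|\Phi(0)|}{|\Phi(\zeta)|}\le\frac{2Q\ln(60/\eta)}{\ln(1/\delta)} .
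\tag{21}
$$

Set

$$
\Phi(\zeta)=\frac{I_t(g_0\zeta)}{C\tau^p\zeta^2}.
$$

By Eq. (17), this function is holomorphic at zero. Equation (20) and the maximum principle give $|\Phi|\le1$. By Eq. (19), $|\Phi(0)|\ge(cg_0^2/C)\,\tau^{\alpha-p}$. As $\alpha>0$, we can take $Q=p\ln\tau$ for large $\tau$.

Choose $\eta=60\,\delta^{\varepsilon/(2p)}$; if $\eta\ge1$, there is nothing to prove. The right side of Eq. (21) is then $\varepsilon\ln\tau$. Thus $|I_t(g)|\ge g^2b_t\tau^{-\varepsilon}$ outside the exceptional set, which proves Eq. (14).

For a sequence $(t_j,L_j)$, let $E_j$ be the set on which Eq. (14) holds. Every $E_j$ has relative measure at least $1-\eta$. So does $\bigcap_J\bigcup_{j\ge J}E_j$, which proves the second assertion.

Finally, Eq. (10) makes $I_t(g)$ locally bounded and locally Lipschitz in $t$, uniformly in $L$. By the Montel and Arzelà–Ascoli theorems, every sequence $L\to\infty$ has a subsequence along which $I_t(g)$ converges locally uniformly in $t$ and $g$. The limit is holomorphic in $g$ and inherits Eqs. (19) and (20). The same argument therefore applies to it. ∎

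### E. Probes of arbitrary strength

For strong probes the method gives a weaker conclusion: the running integrals cannot settle exponentially fast.

**Corollary 1.** *Assume Eq. (12), let $p$ be odd, and take a subsequential thermodynamic limit. For almost every real $g$ there is a finite $\nu$ such that $\limsup_{t\to\infty}t^\nu|I_t(g)-I_{t/2}(g)|>0$.*

*Proof.* Consider the rectangle $|{\rm Re}\,g|<g_1$, $|{\rm Im}\,g|<g_0/2$. Move $({\rm Re}\,g)\sum_iV_L(\mathbf y_i)$ into $U_0$. The remaining coupling satisfies $\beta|H|\le1/10+{\rm const}\cdot|g||x|$. After reducing $a$, Theorem 1(b) gives Eq. (20) throughout the rectangle. A diagonal argument gives limits on all these rectangles at once.

Map the rectangle conformally onto the unit disc, with $0\mapsto0$ and the real segment going to $(-1,1)$. Apply Lemma 1 to $(I_t-I_{t/2})/(2C\tau^p\zeta^2)$. Equation (19) allows $Q=O(\ln\tau)$. Outside a fraction $\eta$ of $[-\delta,\delta]$, we obtain a power-law lower bound for infinitely many integer $\tau$, as in Sec. V D. Now let $\eta\to0$, $\delta\to1$ and $g_1\to\infty$. ∎

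## VI. Conclusion

Nonlinear Langevin functionals have a connected representation at every order. For bounded analytic couplings they are convergent series, with errors that do not grow with the size of the bath. In a hard-core fluid, however, the limit of long times cannot in general be taken term by term. The connected kernels are all bounded, yet for most weak probes their running integrals diverge at every odd total order above $d+1$.

Several questions remain. Theorem 2 concerns weak couplings and allows an exceptional set; for strong probes we have only Corollary 1. We have not shown that the lower orders are finite at finite coupling, or that the thermodynamic limit is unique. In the marginal case $d=2$, $p=3$, Eq. (19) implies at least logarithmic growth of $b_t$, but the loss $\tau^{-\varepsilon}$ prevents its transfer to finite $g$. It would also be valuable to identify the nonanalytic term in the steady flow curve that the divergence suggests.

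## Appendix A: Connected correlation functions at all orders

Replace $\dot x$ by $\epsilon\dot x$ and put $B=S'/2-D'$. In equilibrium, $B=-(\beta/2)\int_0^t\dot x_s\sum_i\xi^{(i)}_s\,ds$ is Gaussian. The cumulant generating function of the driven system is

$$
\ln\big\langle e^{i\sum_j\lambda_jO_j}\big\rangle
=-\frac{\epsilon^2D''}{2}+\ln\big\langle e^{\epsilon B+i\sum_j\lambda_jO_j}\big\rangle_{\rm eq}.
$$

It is smooth near $\epsilon=\lambda_j=0$. The first term on the right does not depend on the $\lambda_j$. The second generates the joint equilibrium cumulants of $B$ and the $O_j$. Differentiating once in each $\lambda_j$ and $n$ times in $\epsilon$ proves Eq. (7).

Reversing both the path and the protocol leaves $D'$ and $D''$ unchanged and flips the sign of $S'$. Equilibrium paths are reversible. Under the weight $e^{-D'-D''/2-S'/2}$, the final state $\mathbf q_t$ is therefore distributed like the initial state of the reversed experiment, that is, in equilibrium. For functions of $\mathbf q_t$ and $n\ge1$, the same expansion then gives

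$$
\big\langle(-S'/2-D')^{;n};O_0;\dots;O_m\big\rangle_{\rm eq}=0 .
$$

Divide by $n!$, subtract from Eq. (7), and use multilinearity. Even powers of $S'$ cancel and odd powers double, which gives Eq. (8). ∎

## Appendix B: Proof of Theorem 1

### 1. Propagators and part (a)

By the Cauchy–Schwarz inequality, $\|K_x\psi\|^2\le G\,\mathcal E(\psi,\psi)$. The spectral theorem then gives

$$
\|K_xe^{u\mathcal L}\|\le\sqrt{G/(2eu)}\le\sqrt{G/(\pi u)} .
$$

The backward propagator has the Dyson series

$$
P_{s,s'}=\sum_{k\ge0}\int_{s<r_1<\dots<r_k<s'}\!d^kr\;
e^{(r_1-s)\mathcal L}K_{x_{r_1}}e^{(r_2-r_1)\mathcal L}\cdots K_{x_{r_k}}e^{(s'-r_k)\mathcal L}.
\tag{B1}
$$

With $\Delta=s'-s$, its $k$th term has norm at most $(G\Delta)^{k/2}/(k/2)!$. Hence $\|P_{s,s'}\|\le2e^{G\Delta}$. This holds for every bounded measurable complex protocol with $\sup|x|<a$.

Let $h_x=e^{-\beta H(x,\cdot)}$. For $r_1\le\dots\le r_b\le t$, the moments are

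$$
\langle F_{r_1}\cdots F_{r_b}\rangle
=\frac{\int d\mu\,h_0\,P_{0,r_1}F_{r_1}P_{r_1,r_2}\cdots F_{r_b}1}{\int d\mu\,h_0},
\tag{B2}
$$

where $F_r$ acts by multiplication with $\partial_xH(x_r,\cdot)$. They are holomorphic in the protocol. They are also holomorphic in $g$ for the coupling (11), wherever the denominator is nonzero.

In part (a), $h_0=1$, so $\beta^b$ times the moment is bounded by $(2f)^be^{Gt}$. A cumulant is a sum over partitions $\pi$ of products of moments, with coefficients $\pm(|\pi|-1)!$. The left side of Eq. (2) is therefore bounded by $c_m(2fe^{Gt})^{m+1}$. Cauchy's estimate for the protocols $\zeta x$, with $|\zeta|<a/X$, proves convergence and Eq. (9).

### 2. Kernels from step protocols

Expand $K_x$ and $\partial_xH$ in powers of $x$ in Eqs. (B1) and (B2). The part of degree $n$ of a moment is an integral of $x_{u_1}\cdots x_{u_n}$ against a finite complex measure, which we symmetrize. Insert $x_u=\int ds\,\Theta(u-s)\dot x_s$ and use Fubini's theorem. This gives the Volterra form, with kernel

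$$
\frac1{n!}\,\partial_{a_1}\cdots\partial_{a_n}\langle F_{r_1}\cdots F_{r_b}\rangle\Big|_{a_j=0},
\qquad\text{evaluated for}\quad x_u=\sum_{j=1}^na_j\Theta(u-s_j).
\tag{B3}
$$

It thus suffices to control protocols with $n$ steps.

### 3. A time-independent bound for complex couplings

Assume $\beta|H|\le1/5$, so that $|h_x-1|\le1/4$. We claim that

$$
\|e^{u\mathcal L_x}\|\le8\qquad(u\ge0,\ |x|<a).
\tag{B4}
$$

The argument is the sectorial estimate used for complex multiplicative perturbations of elliptic operators [17].

Multiplication by $h_x$ or $1/h_x$ preserves $H^1(\mu)$. Equations (3) and (4) therefore show that $(z-\mathcal L_x)\psi=\psi_0$ is equivalent to

$$
\mathfrak a_z(\psi,\chi):=\int h_x\Big(z\psi\bar\chi+\sum_iD_i\,\partial_i\psi\,\partial_i\bar\chi\Big)d\mu
=\int h_x\psi_0\bar\chi\,d\mu
\tag{B5}
$$

for all $\chi\in H^1(\mu)$. For $z=|z|e^{i\theta}\ne0$ with $|\theta|\le2\pi/3$,

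$$
{\rm Re}\big[e^{-i\theta/2}\mathfrak a_z(\psi,\psi)\big]
\ge\Big(\cos\frac\theta2-\frac14\Big)\big(|z|\|\psi\|^2+\mathcal E(\psi,\psi)\big)
\ge\frac14\big(|z|\|\psi\|^2+\mathcal E(\psi,\psi)\big).
$$

The Lax–Milgram lemma gives a unique solution. Taking $\chi=\psi$ and using $|h_x|\le5/4$ yields $\|(z-\mathcal L_x)^{-1}\|\le5/|z|$.

Represent $e^{u\mathcal L_x}$ as the contour integral of $e^{uz}(z-\mathcal L_x)^{-1}/(2\pi i)$ along the rays $\theta=\pm2\pi/3$, joined by the arc $|z|=1/u$. Then

$$
\|e^{u\mathcal L_x}\|\le\frac5{2\pi}\Big[2\int_1^\infty\frac{e^{-r/2}}r\,dr+\int_{-\pi}^{\pi}e^{\cos\theta}d\theta\Big]
<\frac5{2\pi}(1.2+8)<8 .
$$

### 4. Part (b)

Take $n\ge1$ and $|a_j|<a/n$ in Eq. (B3), so that $|x_u|<a$. There are $n+b$ step and observation times. The evolution before the first of them drops out, since Eq. (B5) with $\chi=1$ shows that $h_0\mu$ is invariant at $x=0$.

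At most $n+b-1$ semigroups remain in Eq. (B2). The initial density $h_0/\!\int h_0\,d\mu$ has modulus at most $5/3$. By Eq. (B4),

$$
\beta^b|\langle F_{r_1}\cdots F_{r_b}\rangle|\le\tfrac53\,8^{n+b-1}f^b\le8^n(8f)^b .
$$

Apply Cauchy's estimate in each $a_j$ and use $n^n/n!\le e^n$. The $n$th kernel of $\beta^b$ times the moment is then bounded by $(8f)^b(8e/a)^n$. This also holds for $n=0$.

In a product of at most $m+1$ moments, the order $n$ can be distributed among the factors in at most $\binom{m+n}{m}$ ways. Summing over partitions proves Eq. (10). The $n$th term of Eq. (2) is at most this bound times $(\int|\dot x_s|ds)^n$, which proves the last assertion. ∎

## Appendix C: Proof of Lemma 1

We use the Remez inequality [18] in the following form. If $P$ is a polynomial of degree at most $M$ and $E$ is a subset of positive measure of an interval $J$, then

$$
\sup_J|P|\le(4|J|/|E|)^M\sup_E|P| .
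$$

Complex coefficients are allowed, as one sees by applying the real version to ${\rm Re}(e^{i\theta}P)$.

Put $r=\sqrt\delta$, and let $\zeta_1,\dots,\zeta_M$ be the zeros of $\Phi$ in $|\zeta|<r$, counted with multiplicity. Factor

$$
\Phi(\zeta)=\Psi(\zeta)\prod_{j=1}^M\frac{\zeta_j-\zeta}{1-\bar\zeta_j\zeta}.
$$

The maximum principle gives $|\Psi|\le1$. Hence $e^{-Q}\le r^M$, that is, $M\le Q/\ln(1/r)$.

The function $-\ln|\Psi|$ is nonnegative and harmonic in $|\zeta|<r$, and it is at most $Q$ at zero. For $|\zeta|\le r^2$, Harnack's inequality gives

$$
\ln\frac{|\Psi(0)|}{|\Psi(\zeta)|}\le\frac{2rQ}{1-r}\le\frac{2Q}{\ln(1/r)} .
$$

Let $P(\zeta)=\prod_j(1-\zeta/\zeta_j)$. Since $P(0)=1$, the Remez inequality implies $|P|\ge(\eta/4)^M$ outside a fraction $\eta$ of $[-\delta,\delta]$. Using also $|1-\bar\zeta_j\zeta|\le2$, we obtain there

$$
\ln\frac{|\Phi(0)|}{|\Phi(\zeta)|}\le M\ln\frac8\eta+\frac{2Q}{\ln(1/r)}
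\le\frac{2Q\ln(8e^2/\eta)}{\ln(1/\delta)} .
$$

As $8e^2<60$, Eq. (21) follows. ∎

## Appendix D: Lower bound on the structure factor

The following is a version, at nonzero wave number, of Ginibre's compressibility bound [19]. At activity $z$, the weight for inserting a particle at $\mathbf r$ is

$$
\lambda(\mathbf r)=z\exp\Big[-\beta\sum_i\phi(\mathbf r-\mathbf y_i)\Big].
$$

The hard core limits the number of neighbors, so $\lambda\le\bar z$ for a constant $\bar z$. Let $C_\phi=\int|1-e^{-\beta\phi}|\,d\mathbf r$.

Define $Y=\rho_{\mathbf k}-\int e^{i\mathbf k\cdot\mathbf r}\lambda(\mathbf r)\,d\mathbf r$. Singling out one particle in the grand-canonical sum (the Georgii–Nguyen–Zessin identity [20]) gives $\langle\lambda(\mathbf r)\rangle_0=\rho$ and

$$
\langle\bar Y\,O\rangle_0=\int d\mathbf r\,e^{-i\mathbf k\cdot\mathbf r}
\big\langle\lambda(\mathbf r)\,[O(\mathbf y\cup\mathbf r)-O(\mathbf y)]\big\rangle_0 .
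$$

For $O=\rho_{\mathbf k}$, the right side equals $\rho L^d$. For $O=Y$, the bracket is

$$
e^{i\mathbf k\cdot\mathbf r}+\int d\mathbf r'\,e^{i\mathbf k\cdot\mathbf r'}\lambda(\mathbf r')\big[1-e^{-\beta\phi(\mathbf r-\mathbf r')}\big],
$$

so $\langle|Y|^2\rangle_0\le\rho L^d(1+\bar zC_\phi)$. The Cauchy–Schwarz inequality now gives

$$
S(\mathbf k)\ge\frac1{1+\bar zC_\phi}.
$$

Finally, $\lambda(\mathbf r)\ge z\big[1-\sum_i|1-e^{-\beta\phi(\mathbf r-\mathbf y_i)}|\big]$. Averaging yields $\rho\ge z/(1+zC_\phi)$. This proves Eq. (12) for every $z>0$. ∎
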